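\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Char}{\operatorname{char}}

\begin{document}
\title{A short proof of Okuyama's theorem on quantized balanced measures}
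\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuyama determined the measures that solve DeMarco--Faber's quantized
pullback equations for all large iterates of a non-archimedean rational
function in characteristic $0$. We give a short proof of his theorem.
The non-archimedean Schwarz inequality replaces the structure theory of the
Berkovich ramification locus, and the equations are then solved by reducing
one polynomial. The method also settles the wildly ramified case. We include a
direct proof, by Jensen's formula, of the degenerating limit theorem for which
the computation was made.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a non-archimedean field which is non-trivially valued,
complete and algebraically closed, with valuation ring $\cO_K$ and residue
field $k$. We write $\bP^1=\bP^1(K)$ for the set of classical points of the
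Berkovich projective line $\sP^1$, and $\cS_G$ for the Gauss point.
A non-constant $h\in K(z)$ pulls back Radon measures on $\sP^1$ by the rules
\[
 h^*\delta_{\cS}=\sum_{\cS'\in h^{-1}(\cS)}(\deg_{\cS'}h)\,\delta_{\cS'},
 \qquad h^*\lambda=\int_{\sP^1}(h^*\delta_{\cS})\,d\lambda(\cS).
\]

\subsection{Partitions of $\sP^1$ and quantized pullbacks}
The following notions come from \cite[\S4]{DF14}. A finite set $\Gamma$ of
type II points determines a partition $S(\Gamma)$ of $\sP^1$, whose
\emph{cells} are the points of $\Gamma$ and the components of
$\sP^1\setminus\Gamma$. Let $M^1(\Gamma)$ be the set of countably supported
probability measures on the set $S(\Gamma)$, and write $\omega(U)$ for the mass
of the cell $U$. By inner regularity, a Radon probability measure $\lambda$ on
$\sP^1$ has a \emph{projection} $U\mapsto\lambda(U)$ in $M^1(\Gamma)$.

The cells of $\Gamma_G:=\{\cS_G\}$ are $\{\cS_G\}$ and the open disks $U_v$,
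$v\in\bP^1(k)$, where $U_v$ contains the points $x\in\bP^1$ with reduction
$\tilde x=v$. The projection of $\lambda$ to $M^1(\Gamma_G)$ is denoted by
$[\lambda]$. If $\Gamma\supset\Gamma_G$ and $\omega\in M^1(\Gamma)$, then
$[\omega]\in M^1(\Gamma_G)$ is defined likewise, by adding up the masses of the
cells contained in each cell of $\Gamma_G$.

Put $\Gamma_h:=\{\cS_G,h(\cS_G)\}$. For $U\in S(\Gamma_G)$ and
$V\in S(\Gamma_h)$, the integer $m_{V,U}(h):=(h^*\delta_{\cS})(U)$ is the same
for all $\cS\in V$ (see Fact \ref{fact:argument}). The \emph{quantized
pullback} of $\omega\in M^1(\Gamma_h)$ is given by
\[
 (h_G^*\omega)(U):=\sum_{V\in S(\Gamma_h)}m_{V,U}(h)\,\omega(V),
 \qquad U\in S(\Gamma_G).
\]

\subsection{The equilibrium measure and maximal ramification}
Fix $f\in K(z)$ of degree $d>1$. The exceptional set $E(f)$ is the union of
the totally invariant cycles of $f$ in $\bP^1$. The equilibrium measure $\nu_f$
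is a Radon probability measure on $\sP^1$ such that
\begin{equation}\label{eq:nu}
 f^*\nu_f=d\cdot\nu_f,\qquad \nu_f(E(f))=0,\qquad
 \nu_f(\{\cS_G\})=0\ \text{ if }f^{-1}(\cS_G)\ne\{\cS_G\};
\end{equation}
see \cite{FR10} and \cite[Chapter 10]{BR10}. The proof of Theorem \ref{th:A}
uses no other property of $\nu_f$.

Let $\sR_{\max}(f):=\{\cS\in\sP^1:\deg_{\cS}f=d\}$. Following \cite{Oku24a}, we
call $f$ \emph{tamely maximally ramified near} $a\in\sR_{\max}(f)\cap\bP^1$ if
$\sR_{\max}(f)$ coincides, in some neighborhood of $a$, with an interval having
$a$ as an end point.

\subsection{Main result: the quantized balanced measures}
Set $\cS_n:=f^n(\cS_G)$ and $\Gamma_n:=\{\cS_G,\cS_n\}$. Let $\Delta_f$ be the
set of those $\omega\in M^1(\Gamma_G)$ for which the equations
\begin{equation}\label{eq:Delta}
 d^{-n}(f^n)_G^*\omega_n=\omega=[\omega_n]
\end{equation}
have a solution $\omega_n\in M^1(\Gamma_n)$ for every sufficiently large $n$.
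Requiring also that $\omega_n$ give no mass to the points of $\Gamma_n$ defines
the subset $\Delta_f^\dag$. These are the sets of \cite{Oku24a}, where countable
support is imposed in the definition of $\Delta_f$ instead of that of
$M^1(\Gamma)$.

\begin{mainth}[Okuyama {\cite[Theorem A]{Oku24a}}]\label{th:A}
Assume that $\Char K=0$, that $f^{-1}(\cS_G)\neq\{\cS_G\}$, and that $f$ fixes
each point of $E(f)$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $\Delta_f=\Delta_f^\dag=\{[\nu_f]\}$.
\item[(ii)] The sequence $(\cS_n)$ converges to a (unique) point $a\in E(f)$,
and $\cS_n\in(\cS_G,a]$ for $n\gg1$. In this case $\deg_{\cS_n}f=d$ for
$n\gg1$, and $[\nu_f]$ and $[\delta_a]$ are distinct elements of
$\Delta_f^\dag$.
\end{itemize}
In case {\rm(ii)}, assume further that $f$ is tamely maximally ramified near
$a$, and put $\beta:=\nu_f(U_{\tilde a})$. Then $\Delta_f$ consists of the
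measures $\omega$ given by
\begin{equation}\label{eq:omega}
 \omega(U_v)=s\,\nu_f(U_v)\ \ (v\ne\tilde a),\qquad
 \omega(\{\cS_G\})=s',\qquad
 \omega(U_{\tilde a})=s\beta+(1-s)-s',
\end{equation}
where
\begin{equation}\label{eq:range}
 0\le s\le 1,\qquad 0\le s'\le\min\{s\beta,\,(1-s)(1-\beta)\}.
\end{equation}
Moreover, $\Delta_f^\dag=\{s[\nu_f]+(1-s)[\delta_a]:0\le s\le1\}$, and
\[
 \deg_{\cS_n}f=d\text{ for all }n\ge0
 \quad\Longleftrightarrow\quad\beta=0
 \quad\Longleftrightarrow\quad\Delta_f=\Delta_f^\dag.
\]
\end{mainth}

Theorem \ref{th:A} corrects \cite[Theorem 4.10]{DF14}, and we know of no
earlier proof of it other than that in \cite{Oku24a}. We keep from
DeMarco--Faber the division into two cases, according to whether
$\deg_{\cS_G}(f^n)=o(d^n)$. The first case is a one-line estimate, which in
substance appears in \cite[\S3]{Oku24b}. The second case is where the work lies,
and we simplify it in two ways.

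First, one must show that $\cS_n$ tends to an exceptional point along an
interval. This statement goes back to \cite[p.~25]{DF14}; Kiwi--Nie
\cite[\S3]{KN24} prove a related structure theorem for sequences of complex
maps. The proof in \cite{Oku24a} relies on Faber's theorems on the connectedness
of $\sR_{\max}(f)$ \cite[Theorem 8.2]{Faber13I} and on the shape of the
ramification locus near a critical point \cite[Theorem F]{Faber13II}. We use
neither. The Schwarz inequality bounds the rate at which diameters can shrink
along an orbit, and two applications of this bound suffice
(Lemma \ref{lem:orbit}).

Second, we replace the cell-by-cell analysis of $\omega_n$ by one formula,
\eqref{eq:key}, for the pullback of an ordinary measure. It gives the values of
$\nu_f$ without the equidistribution theorem, and the two upper bounds in
\eqref{eq:range} become two evident inequalities about the mass of one disk.
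The same formula computes $\Delta_f$ without the tameness assumption
(Proposition \ref{prop:wild}).

\subsection{The degenerating limit of the maximal entropy measures}
Let $\bD\subset\bC$ be the open unit disk, and let $\bL$ be the completion of the
field of complex Puiseux series in $t$, whose residue field is $\bC$.
A \emph{meromorphic family} of degree $d$ is a rational function $f$ of degree
$d$ with coefficients in $\cO(\bD)[t^{-1}]\subset\bL$ whose specializations
$f_t\in\bC(z)$, $0<|t|<1$, also have degree $d$. Let $\mu_{f_t}$ be the maximal
entropy measure of $f_t$. Theorem \ref{th:A} was devised to complete the proof of
the next result.

\begin{mainth}[{\cite[Theorem B]{DF14}, \cite[Theorem B]{Oku24a}}]\label{th:B}
Let $f$ be a meromorphic family of degree $d>1$ such that
$f^{-1}(\cS_G)\ne\{\cS_G\}$ in $\sP^1(\bL)$. Then
\[
 \lim_{t\to0}\mu_{f_t}=\sum_{v\in\bP^1(\bC)}\nu_f(U_v)\,\delta_v
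 \quad\text{weakly on }\bP^1(\bC).
\]
\end{mainth}

A second proof is given in \cite{Oku24b}, and the convergence of $\mu_{f_t}$ also
follows from \cite{KN24}. Recently Okuyama \cite{Oku26} deduced
Theorem \ref{th:B} from Favre's convergence theorem in the hybrid space
\cite{Favre20}. Our proof is a direct version of that last route. The uniform
estimate of escape rates is Favre's idea, and the final comparison of atoms is as
in \cite{Oku26}. Jensen's formula on two circles takes the place of the hybrid
space.

\subsection*{Organization of the paper}
Section \ref{sec:background} lists the standard facts that we use, and
Section \ref{sec:lemmas} contains two lemmas. Theorems \ref{th:A} and
\ref{th:B} are proved, independently of each other, in Sections \ref{sec:A} and
\ref{sec:B}. Section \ref{sec:example} works out an example, and
Section \ref{sec:wild} treats wild ramification.

\section{Background from Berkovich dynamics}\label{sec:background}

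General references are \cite{BR10,Ben19}. In this section $h\in K(z)$ is
non-constant.

\subsection{Seminorms and local degrees}
For $g\in K(z)\setminus\{0\}$, the function $\cS\mapsto|g|_{\cS}\in[0,\infty]$ is
continuous on the compact space $\sP^1$, takes the values $0$ and $\infty$ only
at classical points, and satisfies $|g|_{h(\cS)}=|g\circ h|_{\cS}$. The type II
points are the points $\cS(b,r)$, $b\in K$, $r\in|K^*|$, given by
\[
 \Bigl|\sum_j c_j(z-b)^j\Bigr|_{\cS(b,r)}=\max_j|c_j|r^j,
\]
and $\diam\cS(b,r)=r$. The hyperbolic metric $\rho$ is $\PGL(2,K)$-invariant and
satisfies $\rho(\cS(b,r),\cS(b,r'))=|\log(r'/r)|$. The stabilizer of
$\cS_G=\cS(0,1)$ is $\PGL(2,\cO_K)$, and every pair of type II points can be
moved by $\PGL(2,K)$ to a pair $(\cS_G,\cS(0,r))$.

The local degree $\deg_{\cS}h\ge1$ is upper semicontinuous in $\cS$, is
multiplicative under composition, and has sum $\deg h$ over each fiber. If
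$h(\cS_G)=\cS_G$, then the reduction $\tilde h\in k(z)$ is non-constant and
$\deg_{\cS_G}h=\deg\tilde h$. If moreover $\deg\tilde h=\deg h$, then $h$ has a
homogeneous lift $H$ with $\|H(Z)\|=\|Z\|^{\deg h}$ on $K^2$, where $\|\cdot\|$
is the maximum norm. For a polynomial $h=\sum_jc_j(z-b)^j$,
\begin{equation}\label{eq:poly}
\begin{gathered}
 \diam h(\cS(b,r))=\max_{j\ge1}|c_j|r^j,\quad\text{and}\\
 \deg_{\cS(b,r)}h\ \text{ is the largest $j\ge1$ attaining this maximum.}
\end{gathered}
\end{equation}

\begin{fact}[the argument principle; \cite{RL03}, {\cite[Proposition 3.10]{Faber13I}}]
\label{fact:argument}
If $h(\cS_G)=\cS_G$, then for each $v\in\bP^1(k)$ there is an integer $s_v\ge0$
such that
\[
 (h^*\delta_{\cS})(U_v)=s_v+(\deg_v\tilde h)\cdot 1_{U_{\tilde h(v)}}(\cS)
 \quad\text{for all }\cS\in\sP^1.
\]
\end{fact}

For general $h$, apply this after postcomposing with a M\"obius transformation,
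and note that
\begin{equation}\label{eq:vertex}
 (h^*\lambda)(\{\cS_G\})=(\deg_{\cS_G}h)\cdot\lambda(\{h(\cS_G)\}).
\end{equation}
It follows that $m_{V,U}(h)$ is well defined and that, for all Radon probability
measures $\lambda,\lambda'$,
\begin{equation}\label{eq:osc}
 |(h^*\lambda)(U)-(h^*\lambda')(U)|\le\deg_{\cS_G}h,\qquad U\in S(\Gamma_G).
\end{equation}

\subsection{Two metric formulas}
Both formulas are classical, and we include their proofs.

\begin{lemma}\label{lem:metric}
Let $\cS,\cS'$ be type II points. Then
\begin{gather}
 \diam h(\cS)\ge|h'|_{\cS}\cdot\diam\cS
 \qquad\text{(the Schwarz inequality)},\label{eq:schwarz}\\
 \rho(h(\cS),h(\cS'))=(\deg h)\cdot\rho(\cS,\cS')
 \qquad\text{if }\cS,\cS'\in\sR_{\max}(h).\label{eq:expand}
\end{gather}
\end{lemma}

\begin{proof}
The inequality $|g'/g|_{\cS}\le1/\diam\cS$ is clear for non-zero polynomials $g$,
and so holds for their quotients. If $h(\cS)=\cS(b,r)$, then
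$|h-b|_{\cS}=r$, and the choice $g=h-b$ gives \eqref{eq:schwarz}.

Write $\cS=A(\cS_G)$ with $A\in\GL(2,K)$ and put $\|Z\|_{\cS}:=\|A^{-1}Z\|$.
This norm on $K^2$ is determined by $\cS$ up to a constant factor. The distance
$\rho(\cS,\cS')$ is the oscillation (supremum minus infimum) of
$\log(\|Z\|_{\cS}/\|Z\|_{\cS'})$ on $K^2\setminus\{0\}$, as one checks on the
pairs $(\cS_G,\cS(0,r))$. Let $H$ be a homogeneous lift of $h$. For
$\cS\in\sR_{\max}(h)$, the function $\|H(Z)\|_{h(\cS)}$ is a constant multiple of
$\|Z\|_{\cS}^{\deg h}$, and similarly for $\cS'$. Since $H$ maps
$K^2\setminus\{0\}$ onto itself, \eqref{eq:expand} follows.
\end{proof}

\section{Two lemmas}\label{sec:lemmas}

In Sections \ref{sec:lemmas} and \ref{sec:A}, $f$ satisfies the three initial
assumptions of Theorem \ref{th:A}. Put
\[
 \kappa_n:=\frac{\deg_{\cS_G}(f^n)}{d^n}=\prod_{j=0}^{n-1}\frac{\deg_{\cS_j}f}{d},
 \qquad\kappa:=\lim_{n\to\infty}\kappa_n\in[0,1].
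\]
Each factor is either $1$ or at most $1-1/d$. So $\kappa>0$ if and only if
$\cS_n\in\sR_{\max}(f)$ for $n\gg1$, and then $\kappa_n=\kappa$ for $n\gg1$.
Also $\kappa=1$ if and only if $\cS_n\in\sR_{\max}(f)$ for all $n\ge0$.

\begin{lemma}\label{lem:lift}
A measure $\omega\in M^1(\Gamma_G)$ lies in $\Delta_f$ if and only if for each
$n\gg1$ there is a Radon probability measure $\lambda_n$ on $\sP^1$ with
\begin{equation}\label{eq:lift}
 \bigl[d^{-n}(f^n)^*\lambda_n\bigr]=\omega=[\lambda_n].
\end{equation}
Moreover, $\Delta_f^\dag=\{\omega\in\Delta_f:\omega(\{\cS_G\})=0\}$.
\end{lemma}

\begin{proof}
Every $\omega_n\in M^1(\Gamma_n)$ is the projection of some $\lambda_n$: put the
mass of each cell at one of its points. Whenever $\lambda_n$ projects to
$\omega_n$, the definition of $m_{V,U}$ gives
$((f^n)_G^*\omega_n)(U)=((f^n)^*\lambda_n)(U)$, so that \eqref{eq:Delta} is
equivalent to \eqref{eq:lift}. The last assertion holds because \eqref{eq:lift}
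and \eqref{eq:vertex} give
$\omega(\{\cS_G\})=\lambda_n(\{\cS_G\})=\kappa_n\lambda_n(\{\cS_n\})$.
\end{proof}

\begin{lemma}\label{lem:orbit}
If $\kappa>0$, then $(\cS_n)$ converges to some $a\in E(f)$, and
$\cS_n\in(\cS_G,a]$ for $n\gg1$.
\end{lemma}

\begin{proof}
Choose $N$ with $\cS_n\in\sR_{\max}(f)$ for all $n\ge N$, and let $X$ be the
closure of $\{\cS_n:n\ge N\}$. Then $f(X)\subset X\subset\sR_{\max}(f)$, by
continuity of $f$ and upper semicontinuity of the local degree. Write
$r_n:=\diam\cS_n$.

{\bfseries (a) $X$ meets $E(f)$.}
We have $\cS_{N+1}\ne\cS_N$. Otherwise $\cS_N$ would be its own only preimage,
which would force $\cS_G=\cS_N$ and $f^{-1}(\cS_G)=\{\cS_G\}$. So by
\eqref{eq:expand}, the distance
$\rho(\cS_n,\cS_{n+1})=d^{n-N}\rho(\cS_N,\cS_{N+1})$ grows exponentially.

Suppose that $X\cap\bP^1=\emptyset$. Since $X$ is compact and $f'\not\equiv0$,
there is $C\in|K^*|$ such that $|z|_{\cS}\le C$ and $|f'|_{\cS}\ge1/C$ for all
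$\cS\in X$. Then $r_{n+1}\ge r_n/C$ for $n\ge N$ by \eqref{eq:schwarz}, and the
triangle inequality through $\cS(0,C)$ gives
\[
 \rho(\cS_n,\cS_{n+1})\le\log(C/r_n)+\log(C/r_{n+1})=O(n),
\]
a contradiction. Thus $X\cap\bP^1$ is non-empty. It is forward invariant, and it
is finite because it consists of critical points. Hence it contains a cycle. This
cycle lies in $\sR_{\max}(f)$, so it is totally invariant. By assumption it is a
single point $a\in E(f)$.

{\bfseries (b) The orbit joins the interval.}
Conjugating by an element of $\PGL(2,\cO_K)$, assume that $a=\infty$. Then
$f=cz^d+\cdots$ is a polynomial, and $f'=dcz^{d-1}+\cdots$. Fix $R>1$ so large
that $|c|R^{d-1}>1$ and that, for $|z|\ge R$, the leading terms of $f$ and $f'$
strictly dominate all their other terms. The numbers $R_n:=|z|_{\cS_n}$ are
unbounded since $\infty\in X$, so after increasing $N$ we have $R_N\ge R$. For
$n\ge N$ we then get
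\[
 R_{n+1}=|c|R_n^d,\qquad r_{n+1}=|c|r_n^d,\qquad r_{n+1}\ge|dc|R_n^{d-1}r_n.
\]
The second equality is \eqref{eq:poly} with $\deg_{\cS_n}f=d$, and the inequality
is \eqref{eq:schwarz}. Hence $R_n$ increases to $\infty$, and the ratios
$q_n:=r_n/R_n\in(0,1]$ satisfy
\[
 q_{n+1}=q_n^d\qquad\text{and}\qquad q_n^{d-1}\ge|d|>0,
\]
where $|d|$ is the absolute value of $d$ in $K$. This is possible only if
$q_n=1$ for all $n\ge N$, that is, $\cS_n=\cS(0,R_n)$.
\end{proof}

\section{Proof of Theorem \ref{th:A}}\label{sec:A}

By Lemma \ref{lem:lift} with $\lambda_n=\nu_f$ or $\lambda_n=\delta_a$, the set
$\Delta_f^\dag$ contains $[\nu_f]$ and also $[\delta_a]$ for each $a\in E(f)$.

{\bfseries (a) The case $\kappa=0$.}
Let $\omega\in\Delta_f$, with $\lambda_n$ as in \eqref{eq:lift}. Applying
\eqref{eq:osc} to $h=f^n$ and the measures $\lambda_n,\nu_f$ gives
$|\omega(U)-\nu_f(U)|\le\kappa_n\to0$ for every cell $U$. So (i) holds. The orbit
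cannot converge as in (ii), because by \eqref{eq:poly} the points of
$(\cS_G,a]$ of type II close to $a\in E(f)$ lie in $\sR_{\max}(f)$.

{\bfseries (b) The case $\kappa>0$.}
Conjugation by $\PGL(2,\cO_K)$ only permutes the disks $U_v$, so we may keep the
normalization $a=\infty$ and the notation $c,N,R_n$ from the proof of
Lemma \ref{lem:orbit}. From now on $n\ge N$. Choose $\gamma_N\in K$ with
$|\gamma_N|=R_N$ and put $\gamma_{n+1}:=c\gamma_n^d$, so that $|\gamma_n|=R_n$.
The polynomials
\[
 h_n:=f^n/\gamma_n\qquad\text{and}\qquad g_n(z):=f(\gamma_nz)/\gamma_{n+1}
\]
fix $\cS_G$, and $h_{n+1}=g_n\circ h_n$. The reduction of $g_n$ is $z^d$.
Therefore the reduction $\phi_n\in k[z]$ of $h_n$ is a power of the single
polynomial $\phi:=\phi_N$:
\[
 \phi_n(z)=\phi(z)^{d^{n-N}},\qquad\deg\phi=\kappa d^N.
\]
Since $h_n^{-1}(\infty)=\{\infty\}$, taking $\cS=\infty$ in
Fact \ref{fact:argument} shows that $s_v=0$ for $h_n$ and all $v\in k$. Put
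\[
 D_n:=\gamma_nU_0=\{\cS:|z|_{\cS}<R_n\},\qquad p_v:=d^{-N}\ord_v\phi\quad(v\in k),
\]
so that $\sum_{v\in k}p_v=\kappa$. For every Radon probability measure $\lambda$
and every $v\in k$, Fact \ref{fact:argument} now reads
\begin{equation}\label{eq:key}
 d^{-n}\bigl((f^n)^*\lambda\bigr)(U_v)=
 \begin{cases}
  p_v\cdot\lambda(D_n)&\text{if }p_v>0,\\
  d^{-n}(\deg_v\phi_n)\cdot\lambda(\gamma_nU_{\phi_n(v)})&\text{if }p_v=0.
 \end{cases}
\end{equation}
In the second line, the disk $\gamma_nU_{\phi_n(v)}$ lies in
$\{\cS:|z|_{\cS}=R_n\}\setminus\{\cS_n\}$, and so misses $D_n$.

Take $\lambda=\nu_f$ and let $n\to\infty$. As $\nu_f(\{\infty\})=0$, we have
$\nu_f(D_n)\to1$, and therefore
\begin{equation}\label{eq:values}
 \nu_f(U_v)=p_v\quad(v\in k),\qquad\beta=\nu_f(U_\infty)=1-\kappa<1.
\end{equation}
In particular $[\nu_f]\ne[\delta_a]$. Thus (ii) holds and (i) fails, which proves
the first half of the theorem.

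{\bfseries (c) The role of tameness.}
Let $m\le d$ be the local degree of $z^d\in k[z]$ at $1$, and hence at every
point of $k^*$. We claim that tame maximal ramification near $\infty$ implies
$m<d$. If $m=d$, then $g_n$ reduces to $1+(z-1)^d$. By \eqref{eq:poly}, $g_n$
then has local degree $d$ at $\cS(1,\theta_n)$ for some $\theta_n\in|K^*|$ with
$\theta_n<1$. So the points $\cS(\gamma_n,\theta_nR_n)$ lie in $\sR_{\max}(f)$,
tend to $\infty$, and are off the interval $[0,\infty]$. This contradicts
tameness, since every interval ending at $\infty$ agrees with $[0,\infty]$ near
$\infty$.

Assume from now on that $m<d$. By the chain rule for local degrees,
\begin{equation}\label{eq:decay}
 d^{-n}\deg_v\phi_n=(m/d)^{n-N}d^{-N}\deg_v\phi\longrightarrow0
 \qquad\text{if }p_v=0.
\end{equation}
Let $B:=\sP^1\setminus U_\infty$ be the closed unit disk. It is contained in
$D_n$, and $\nu_f(B)=\kappa$.

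{\bfseries (d) Necessity of \eqref{eq:omega} and \eqref{eq:range}.}
Let $\omega\in\Delta_f$, with $\lambda_n$ as in \eqref{eq:lift}. Some $p_v$ is
positive, so the first line of \eqref{eq:key} shows that
$s:=\lambda_n(D_n)\in[0,1]$ is independent of $n\gg1$. By \eqref{eq:key} and
\eqref{eq:decay}, $\omega(U_v)=sp_v$ for all $v\in k$. With
$s':=\omega(\{\cS_G\})$, this is \eqref{eq:omega}. Finally, since $B\subset D_n$
and $\cS_n\notin D_n$,
\[
 s\kappa+s'=\lambda_n(B)\le s\qquad\text{and}\qquad
 s'=\kappa\,\lambda_n(\{\cS_n\})\le\kappa(1-s).
\]
As $\beta=1-\kappa$, these are the bounds in \eqref{eq:range}.

{\bfseries (e) Sufficiency.}
Let $s,s'$ satisfy \eqref{eq:range}, and let $\omega$ be given by
\eqref{eq:omega}. Fix a point $\cT\in D_N\setminus B$ and set
\[
 \lambda_n:=s\,\nu_f|_B+s'\delta_{\cS_G}+(s\beta-s')\,\delta_{\cT}
 +\frac{s'}{\kappa}\,\delta_{\cS_n}+\Bigl(1-s-\frac{s'}{\kappa}\Bigr)\delta_\infty.
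\]
The coefficients are non-negative by \eqref{eq:range}. The first three terms are
carried by $D_n$ and have total mass $s$. So $\lambda_n$ is a probability
measure, and $[\lambda_n]=\omega$. It gives no mass to
$\{\cS:|z|_{\cS}=R_n\}\setminus\{\cS_n\}$. Hence, by \eqref{eq:key} and
\eqref{eq:vertex}, $d^{-n}(f^n)^*\lambda_n$ gives mass $sp_v$ to $U_v$ for each
$v\in k$, and mass $s'$ to $\{\cS_G\}$. The remaining mass is on $U_\infty$.
Thus \eqref{eq:lift} holds, and $\omega\in\Delta_f$.

{\bfseries (f) The last assertions.}
By Lemma \ref{lem:lift}, $\Delta_f^\dag$ is the part of $\Delta_f$ where $s'=0$,
which is the stated segment. Since $\beta<1$, the condition \eqref{eq:range}
allows some $s'>0$ exactly when $\beta>0$. And $\beta=0$ means $\kappa=1$, that
is, $\deg_{\cS_n}f=d$ for all $n\ge0$. \qed

\section{Proof of Theorem \ref{th:B}}\label{sec:B}

Normalize the absolute value of $\bL$ so that $t$ has absolute value $e^{-1}$.
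In this section, $|\cdot|$ without a subscript is the Euclidean absolute value,
and $L:=\log(1/|t|)$. Take a homogeneous lift $F$ of $f$ with coefficients in
$\cO(\bD)$, and write $F^n(z,1)=(P_n(z),Q_n(z))$. Fix $v\in\bC$. For rational
$\alpha>0$, put $\cT_\alpha:=\cS(v,e^{-\alpha})$ and
\begin{align*}
 u_n(t,\alpha)&:=\frac{1}{d^nL}\int_0^1
   \log\bigl\|F_t^n(v+|t|^\alpha e^{2\pi i\theta},1)\bigr\|\,d\theta,\\
 u_n(\alpha)&:=\frac1{d^n}\log\max\{|P_n|_{\cT_\alpha},|Q_n|_{\cT_\alpha}\}.
\end{align*}

{\bfseries (a) For each $n$, $\lim_{t\to0}u_n(t,\alpha)=u_n(\alpha)$.}
Write $P_n=\sum_jx_j(t)(z-v)^j$ and $Q_n=\sum_jy_j(t)(z-v)^j$. The integral above
differs from $\log\max_j\bigl(\max\{|x_j(t)|,|y_j(t)|\}\,|t|^{\alpha j}\bigr)$ by
a quantity bounded in terms of $d^n$ only. The upper bound is the triangle
inequality. The lower bound holds because the coefficients of a complex
polynomial $P$ are at most $2^{\deg P}$ times the geometric mean of $|P|$ on the
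unit circle. It remains to note that $(\log|x(t)|)/L\to-\ord_{t=0}x$ for
$x\in\cO(\bD)\setminus\{0\}$.

{\bfseries (b) The complex side.}
The resultant of $F$ is a non-zero element of $\cO(\bD)$. Its products with the
$(2d-1)$-st powers of the two coordinates lie in the ideal generated over
$\cO(\bD)$ by the components of $F$. So there is $C>0$ such that, for all small
$t\ne0$,
\[
 \bigl|\log\|F_t(Z)\|-d\log\|Z\|\bigr|\le CL\quad\text{on }\bC^2\setminus\{0\}.
\]
By telescoping, $G_t(z):=\lim_nd^{-n}\log\|F_t^n(z,1)\|$ differs from the $n$-th
term of this sequence by at most $CLd^{-n}$. The function $G_t$ is subharmonic on
$\bC$, and its Riesz measure is $\mu_{f_t}|_{\bC}$ (see \cite{HP94}). By Jensen's
formula, its mean on $|z-v|=|t|^\alpha$ exceeds its mean on
$|z-v|=|t|^{2\alpha}$ by
$\int_{|t|^{2\alpha}}^{|t|^\alpha}\mu_{f_t}(\{|z-v|\le r\})\,dr/r$. Therefore
\begin{equation}\label{eq:jensen}
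 \alpha\,\mu_{f_t}(\{|z-v|\le|t|^\alpha\})\ge u_n(t,\alpha)-u_n(t,2\alpha)-2Cd^{-n}.
\end{equation}

{\bfseries (c) The non-archimedean side.}
For each $n$ and each type II point $\cS$, the equality
$|P_n-wQ_n|_{\cS}=\max\{|P_n|_{\cS},|Q_n|_{\cS}\}$ fails for at most one
$w\in\bC$. Choose $w\in\bC\setminus E(f)$ for which it holds for all $n$ at both
$\cT_\alpha$ and $\cT_{2\alpha}$. Factoring $P_n-wQ_n$ over $\bL$ gives
\[
 u_n(\alpha)-u_n(2\alpha)=\int_{\sP^1}\chi\,\frac{(f^n)^*\delta_w}{d^n},\qquad
 \chi(\cS):=\log\frac{\max\{|z-v|_{\cS},e^{-\alpha}\}}{\max\{|z-v|_{\cS},e^{-2\alpha}\}},
\]
where $\chi(\infty):=0$. The function $\chi$ is continuous and non-negative, and
it equals $\alpha$ where $|z-v|_{\cS}\le e^{-2\alpha}$. By the equidistribution
theorem \cite{FR10}, $d^{-n}(f^n)^*\delta_w\to\nu_f$ weakly, since
$w\notin E(f)$. Letting first $t\to0$ and then $n\to\infty$ in
\eqref{eq:jensen}, we obtain
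\[
 \liminf_{t\to0}\mu_{f_t}(\{|z-v|\le|t|^\alpha\})
 \ge\nu_f(\{\cS:|z-v|_{\cS}\le e^{-2\alpha}\}).
\]

{\bfseries (d) Conclusion.}
Let $\mu$ be a weak limit point of $\mu_{f_t}$ as $t\to0$. By (c), the
$\mu$-mass of every closed disk about $v$, and hence $\mu(\{v\})$, is at least
$\nu_f(\{\cS:|z-v|_{\cS}\le e^{-2\alpha}\})$. Letting $\alpha\to0$ gives
$\mu(\{v\})\ge\nu_f(U_v)$. Conjugating by $1/z$ gives the same for $v=\infty$.
Since $\sum_v\nu_f(U_v)=1$ by \eqref{eq:nu}, we conclude that
$\mu=\sum_v\nu_f(U_v)\delta_v$. \qed

\section{An example}\label{sec:example}

Let $\Char K=0$ and $f(z)=z^2+z/\tau$ with $0<|\tau|<1$. For $K=\bL$ and
$\tau=t$ this is the example of \cite{Oku24a}. By \eqref{eq:poly}, we have
$\deg_{\cS_G}f=1$, while $\cS_n=\cS(0,|\tau|^{-2^{n-1}})\in\sR_{\max}(f)$ for
$n\ge1$. So $\kappa=1/2$. The polynomial $\tau^2f^2=(\tau f)^2+\tau f$ reduces to
$z^2+z$, so we may take $\phi_n=(z^2+z)^{2^{n-2}}$. Then \eqref{eq:values} gives
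\[
 \nu_f(U_0)=\nu_f(U_{-1})=\tfrac14,\qquad\nu_f(U_\infty)=\tfrac12.
\]
If $\Char k\ne2$, then $m=1$. So $\Delta_f$ is the triangle
$0\le s'\le\frac12\min\{s,1-s\}$, and $\Delta_f^\dag$ is its base.

\section{A complement of Theorem \ref{th:A}}\label{sec:wild}

Tameness entered Section \ref{sec:A} only through the inequality $m<d$. The
remaining case $m=d$ occurs exactly when $d$ is a power of $\Char k$. We keep the
notation of Section \ref{sec:A}.

\begin{proposition}\label{prop:wild}
In case {\rm(ii)} of Theorem \ref{th:A}, suppose that $d$ is a power of
$\Char k$. Then $\omega\in M^1(\Gamma_G)$ lies in $\Delta_f$ if and only if there
are $s\in[0,1]$ and a function $\eta:k^*\to[0,1]$, with finite sum $\|\eta\|$,
such that for $v\in k$,
\[
 \omega(U_v)=\begin{cases}
  s\,\nu_f(U_v)&\text{if }\phi(v)=0,\\
  d^{-N}(\deg_v\phi)\,\eta(\phi(v))&\text{if }\phi(v)\ne0,
 \end{cases}
\]
and such that $s':=\omega(\{\cS_G\})$ satisfies
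$s'+\kappa\|\eta\|\le\min\{s\beta,(1-s)(1-\beta)\}$.
\end{proposition}

\begin{proof}
Now $\sigma_n(w):=w^{d^{n-N}}$ is a bijection of $k^*$, and
$d^{-n}\deg_v\phi_n=d^{-N}\deg_v\phi$ for all $v\in k$. Given
$\omega\in\Delta_f$, take one $\lambda_n$ as in \eqref{eq:lift} with $n\ge N$,
and put $s:=\lambda_n(D_n)$ and $\eta(w):=\lambda_n(\gamma_nU_{\sigma_n(w)})$.
Then \eqref{eq:key} gives the values $\omega(U_v)$. The two bounds are
$\kappa(s+\|\eta\|)+s'=\lambda_n(B)\le s$ and $s+\|\eta\|+s'/\kappa\le1$.

Conversely, given $\omega$, $s$ and $\eta$, define $\lambda_n$ as follows. Put
mass $\omega(U)$ at a point of each cell $U\subset B$ of $\Gamma_G$, mass
$s\beta-s'-\kappa\|\eta\|$ at $\cT$, mass $s'/\kappa$ at $\cS_n$, mass $\eta(w)$
at a point of each disk $\gamma_nU_{\sigma_n(w)}$, and the rest at $\infty$. The
two bounds make all these masses non-negative, and $\lambda_n(D_n)=s$. Then
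\eqref{eq:key} and \eqref{eq:vertex} give \eqref{eq:lift}.
\end{proof}

In the example of Section \ref{sec:example} with $\Char k=2$, take $s=1/2$,
$s'=0$ and any $\eta$ with $\|\eta\|=1/2$. The resulting element of
$\Delta_f^\dag$ charges a disk $U_v$ with $\nu_f(U_v)=0$. So the tameness
assumption in Theorem \ref{th:A} cannot be dropped.

\end{document}
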